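\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Standing fronts and stationary measures\\ for exclusion processes with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary measures of exclusion processes with asymmetric, heavy-tailed
jumps. On $\Z$, for jumps with finite mean, we prove that every stationary profile measure
is a blocking measure. This answers a question of Bramson and Liggett. For kernels of
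Riesz-Feller type with two-sided tails, we prove that all stationary measures are mixtures
of Bernoulli measures. This holds for every order $0<\alpha\le2$ on $\Z$, including the
orders with infinite mean, and for $0<\alpha<1$ in every dimension. The proofs combine the
comparison principle with slowly varying barriers, on which short and long jumps are
estimated separately.
\end{abstract}

\section{Introduction}

The exclusion process on $\Z^d$ is the Markov process on $\{0,1\}^{\Z^d}$ with generator
\begin{equation}\label{gen}
 Lf(\eta)=\sum_{x,y}p(y-x)\,[f(S_{xy}\eta)-f(\eta)] .
\end{equation}
Here $S_{xy}$ replaces $\eta(x)$ by the minimum, and $\eta(y)$ by the maximum, of these two
values. The kernel $p$ is the step distribution of an irreducible random walk, and
$p(0)=0$. Two classes of kernels will be treated.
\begin{itemize}[leftmargin=3.5em]
\item[(FM)] \emph{Finite mean:} $d=1$ and $m_1:=\sum_n|n|p(n)<\infty$. We write
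 $m:=\sum_n np(n)$.
\item[(RF)] \emph{Riesz-Feller type of order $\alpha$:} $p(n)>0$ for $n\ne0$, and
 $p(n)/k(n)\to1$ as $|n|\to\infty$, where $k$ is continuous and positive on
 $\R^d\setminus\{0\}$ and homogeneous of degree $-d-\alpha$.
\end{itemize}
For $d=1$ the tails in (RF) are $p(\pm n)\sim c_\pm n^{-1-\alpha}$ with arbitrary
$c_\pm>0$.

The Bernoulli product measures $\nu_\theta$, $0\le\theta\le1$, are stationary, and so are
their mixtures. The other natural candidates on $\Z$ are standing fronts. A probability
measure $\pi$ is a \emph{profile measure} if its density $\rho(x):=\pi(\eta(x)=1)$
satisfies
\begin{equation}\label{profile}
 \lim_{x\to-\infty}\rho(x)=0,\qquad \lim_{x\to+\infty}\rho(x)=1 .
\end{equation}
It is a \emph{blocking measure} if, almost surely, there are only finitely many particles
to the left of the origin and finitely many holes to the right of it. Our goal is to
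determine which stationary measures can occur when long jumps are present.

Subsections~\ref{ss:short} and~\ref{ss:long} describe earlier work. The results are stated
in Subsection~\ref{ss:main}, and their sources and limits in Subsection~\ref{ss:disc}.

\subsection{Classical Results on Stationary Measures}\label{ss:short}

Liggett~\cite{L76,L85} showed by coupling that translation invariant stationary measures
are Bernoulli mixtures. He also showed that under (FM) with $m=0$ there are no other
stationary measures. The same is true for symmetric kernels, by
duality~\cite[Chapter VIII]{L85}. For nearest neighbor jumps with $m>0$, the remaining
extremal stationary measures are the translates of one explicit blocking
measure~\cite{L76}.

Ferrari, Lebowitz and Speer~\cite{FLS} obtained stationary blocking measures for further
kernels by comparison with reversible processes. Bramson and Mountford~\cite{BM}
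constructed them for all kernels of finite range with $m>0$.

\subsection{Exclusion Processes with Long Jumps}\label{ss:long}

Bramson, Liggett and Mountford~\cite{BLM} proved that, under (FM) with $m>0$, every
extremal stationary measure is a Bernoulli measure or a profile measure. They also proved
that a stationary \emph{blocking} measure can exist only if
\begin{equation}\label{second}
 \sum_{n>0}n^2p(-n)<\infty .
\end{equation}
Their results allow standing fronts with infinitely many particles on the left. Bramson
and Liggett~\cite[Section 1]{BL} single out as an important open problem whether such
nonblocking stationary profile measures ever exist. See also~\cite[Section 1]{ABBS} for
the state of the classification problem.

Sethuraman and Shahar~\cite{SS} studied hydrodynamic limits for asymmetric kernels with
power tails. They found a nonlocal conservation law for $\alpha<1$ and a Burgers equation
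for $\alpha\ge1$. We know of no classification of stationary measures for asymmetric
kernels of this kind with $\alpha\le1$. There the flux across a point is not absolutely
convergent, and the argument of~\cite{BLM} does not apply.

\subsection{Main Results}\label{ss:main}

The first theorem answers the question of Bramson and Liggett in the negative.

\begin{thm}\label{thm:A}
Suppose \textup{(FM)} holds with $m>0$. If $\pi$ is a stationary profile measure, then
\eqref{second} holds and $\pi$ is a blocking measure. Consequently every extremal
stationary measure is a Bernoulli measure or a blocking measure. If \eqref{second} fails,
then every stationary measure is a Bernoulli mixture.
\end{thm}

The second theorem gives a complete classification, also for infinite mean and in higher
dimensions.

\begin{thm}\label{thm:B}
Suppose \textup{(RF)} holds, either with $d=1$ and $0<\alpha\le2$, or with $d\ge1$ and
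$0<\alpha<1$. Then the stationary measures are exactly the Bernoulli mixtures. If
$0<\alpha<1$, then moreover, for every initial law, all weak limit points of the law of
$\eta_t$ as $t\to\infty$ are Bernoulli mixtures.
\end{thm}

On $\Z$ the range of $\alpha$ is sharp: for $p(\pm n)=c_\pm n^{-1-\alpha}$ with $\alpha>2$
and $c_+>c_-$, stationary blocking measures exist~\cite{BLM}. One also cannot allow
$c_-=0$, since without left jumps the configuration $\one_{\{x>0\}}$ is absorbing.

Section~\ref{s:comp} contains the comparison principle and the estimates for the jump
operator. Section~\ref{s:front} recalls the known results that we use, and derives both
theorems from four propositions. These are proved in
Appendices~\ref{a:fm}--\ref{a:small}.

\subsection{Discussion}\label{ss:disc}

The class (RF) is motivated by the work of Achleitner and Kuehn~\cite{AK} on bistable
reaction-diffusion equations. They carried Chen's comparison method~\cite{Chen} over to
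Riesz-Feller operators, which are asymmetric and heavy-tailed. Their key estimate splits
the jumps at a length $M$, treats the short ones by expansion and the long ones by their
first moment, and so makes slowly varying functions usable as barriers. A similar splitting is applied
to the generator~\eqref{gen} in Lemmas~\ref{lem:w} and~\ref{lem:V}. There is also a resemblance to that method where we
compare a solution with its translate (Appendix~\ref{a:one}), and use positivity of
the kernel to turn an integral gap between solutions into a pointwise one
(Appendix~\ref{a:small}).

The mechanism behind Theorem~\ref{thm:A} is the following. A jump of length $n$ to the
left across the front creates a particle and a hole. They return to the front at different
times, and in between the front is displaced. There are about $n$ such jumps, and each
acts for a time of order $n$. Hence the sum in~\eqref{second} bounds a variance from
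below. The main difficulty is to show that the extra particle returns in linear time,
whatever clusters it meets. The barrier of Lemma~\ref{lem:V} does this.

Several ideas are borrowed. Counting discrepancies is due to Liggett~\cite{L76}, and
the dichotomy for a measure ordered with its translate is from~\cite{BLM}. The limit
equation in Appendix~\ref{a:small} is that of~\cite{SS}. We treat it with a barrier like
Silvestre's~\cite{Sil} and the commutator estimate of Constantin, E and Titi~\cite{CET}.
The final iteration follows De Giorgi's scheme, cf.~\cite{CCV}, and raises the density
slightly at each step, as in~\cite{BT}.

We do not address the construction of blocking measures. Kernels with infinite mean and
irregular or one-sided tails are not covered, nor is $\alpha\ge1$ in dimensions $d\ge2$.

\section{Jump Operators and Comparison Principle}\label{s:comp}

We write $\bar p(n)=p(n)+p(-n)$ and $\eta(B)=\sum_{x\in B}\eta(x)$. Under (FM) we write
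$\mu(M)=\sum_{|n|>M}|n|p(n)$. The positive constants $c,C$ may change from line to line.

\subsection{The Comparison Principle}

Attach to each ordered pair $(x,y)$ a Poisson clock of rate $p(y-x)$, and apply $S_{xy}$
when it rings. All configurations are run with the same clocks, and $\cL$ denotes the
generator of the joint process. For two configurations $\eta,\xi$, the positive and
negative \emph{discrepancies} are $D^+=\eta(1-\xi)$ and $D^-=\xi(1-\eta)$. Inspection of
$S_{xy}$ gives the following facts.

\begin{lem}\label{lem:comp}
Discrepancies are never created. In particular $\eta_0\le\xi_0$ implies $\eta_t\le\xi_t$.
A discrepancy moves by $n$ at rate at most $\bar p(n)$. Discrepancies of opposite signs at
$x$ and $y$ annihilate at rate $\bar p(y-x)$.
\end{lem}

If $\eta(z)=0$, the single discrepancy between $\eta+\delta_z$ and $\eta$ is the
\emph{second class particle} $Z_t$. It jumps to vacant sites like any particle, and it
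exchanges places with a particle that jumps onto it. Under (FM),
\begin{equation}\label{speed}
 \E|Z_t-Z_0|\le2m_1t .
\end{equation}

\begin{lem}\label{lem:var}
Let $\pi$ be stationary, $F$ a local function and $P_s$ the semigroup of~\eqref{gen}. Then
\[
 \int_0^\infty\sum_{x,y}p(y-x)\,\pi\big[(P_sF\circ S_{xy}-P_sF)^2\big]\,ds\le\pi(F^2).
\]
\end{lem}
\begin{proof}
The continuous functions with summable single-site oscillations form an algebra in the
domain of $L$, and $P_s$ preserves it~\cite[Theorem I.3.9]{L85}. For $F_s=P_sF$,
stationarity gives $-\frac{d}{ds}\pi(F_s^2)=\pi(L(F_s^2)-2F_sLF_s)$. This is the integrand.
\end{proof}

\subsection{Slowly Varying Weights}

Suppose (RF) holds with $\alpha\le1$. For $R\ge2$ let $a_R=R^{-\alpha}$ if $\alpha<1$, and
$a_R=R^{-1}\log R$ if $\alpha=1$. Put $w_R(x)=(1+|x|/R)^{-d-\alpha}$ and
\[
 N_R=\sum_xw_R(x)D^+(x),\qquad A_R=\sum_{x,y}w_R(x)\,\bar p(y-x)D^+(x)D^-(y).
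\]
Note that $N_R\le\sum_xw_R(x)\le C_1R^d$.

\begin{lem}\label{lem:w}
There is a constant $C_0$ such that $\cL N_R\le C_0a_RN_R-A_R$. Hence
\begin{equation}\label{ann}
 \E\int_0^tA_R\,ds\le e^{C_0a_Rt}\,\E N_R(0).
\end{equation}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:comp} it suffices to bound $\sum_n\bar p(n)|w_R(x+n)-w_R(x)|$ by
$C_0a_Rw_R(x)$. Split the sum at $M=(R+|x|)/2$. For $|n|\le M$ the difference is at most
$C|n|w_R(x)/M$, so these terms give at most $Ca_Rw_R(x)$. The other terms give at most
$CM^{-\alpha}w_R(x)+CM^{-d-\alpha}R^d\le CR^{-\alpha}w_R(x)$. Gronwall's lemma
yields~\eqref{ann}.
\end{proof}

\subsection{A Barrier for the Second Class Particle}

\begin{lem}\label{lem:V}
Suppose \textup{(FM)} holds and let $0<\delta<1$. There are a constant $\ell$, numbers
$0\le r(n)\le n$ with $r(n)\le\delta n$ for $n\le1/\delta$, and a function $V$ of finite
nonempty sets $O\subset\Z$, with the following properties.
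\begin{enumerate}[label=\textup{(V\arabic*)}]
\item $-\max O\le V(O)\le-\min O$.
\item Adding one site to the right of $\min O$ lowers $V$ by an amount in $[0,\ell]$.
\item Adding any set of sites from $[\min O-n,\min O)$ raises $V$ by an amount in
 $[0,r(n)]$.
\item Let $\zeta$ vanish far to the right, let the second class particle be at $z$, and
 put $V(\zeta,z):=V(\{z\}\cup\{x>z:\zeta(x)=1\})$. Then $\cL V(\zeta,z)\le-m+\delta$.
 Moreover, a jump of $z$ by $n>0$ lowers $V$ by at most $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Lambda\ge3$, $\beta>0$ and $z=\min O$. Define
\[
 h(y)=\one_{\{y\ge z\}}\,e^{-\beta y}\Lambda^{-|O\cap(y,\infty)|},\qquad
 G=(1-e^{-\beta})\sum_yh(y),\qquad V=\beta^{-1}\log G .
\]
Summing $h(y)-e^{-\beta}h(y-1)$ over $y$ gives
\[
 G=\sum_{x\in O}g(x),\qquad g(z)=h(z),\qquad g(x)=(1-\Lambda^{-1})h(x)\quad(x\ne z).
\]
For $z\le y<x$ we have
\begin{equation}\label{hmon}
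 h(y)\le e^{\beta(x-y)}h(x),\qquad\text{and}\qquad
 h(y)\le\Lambda^{-1}e^{\beta(x-y)}h(x)\quad\text{if }x\in O .
\end{equation}
Properties (V1) and (V2) are immediate, with $\ell=\beta^{-1}\log\Lambda$. In (V3) the old
values of $h$ are unchanged, and the new ones are at most
$\Lambda^{-1}e^{\beta(z-y)}h(z)$. Since $h(z)\le G$, (V3) holds with
\[
 r(n)=\beta^{-1}\log\big(1+\Lambda^{-1}(e^{\beta n}-1)\big)\le n .
\]
A jump of $z$ by $n>0$ replaces $\sum_{y\ge z}h(y)$ by $\sum_{y\ge z}h(y+n)$. So the last
claim in (V4) follows from~\eqref{hmon}.

To estimate $\cL V$ we list the moves of length $n>0$. A site is \emph{free} if it holds
no particle of either class.
\begin{enumerate}[label=(\alph*)]
\item $x\in O$ jumps to the free site $x+n$. On $[x,x+n)$ the function $h$ is divided by
 $\Lambda$ if $x\ne z$, and set to zero if $x=z$. By~\eqref{hmon},
 $\Delta G\le-g(x)(1-e^{-\beta n})$.
\item $x\in O$ jumps to the free site $x-n$. If $x\ne z$, then $h$ is multiplied by
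 $\Lambda$ on $[x-n,x)$. If $x=z$, then new values $h(y)\le e^{\beta(z-y)}h(z)$ appear
 there. In both cases $\Delta G\le g(x)(e^{\beta n}-1)$.
\item A particle jumps from $z-n$ onto $z$. Then $\Delta V\le r(n)$ by (V3).
\item A particle passes $z$ from the left, or jumps from $z+n$ onto $z$. Then
 $\Delta V\le0$ by (V2) and (V3).
\end{enumerate}
No other move changes $O$. We always have $\Delta V\le\Delta G/(\beta G)$.

\emph{Short jumps.} If the jump in (a) is blocked, then $x+n\in O$, and~\eqref{hmon} gives
$g(x)\le e^{\beta n}g(x+n)/(\Lambda-1)$. Thus the blocked sites carry a total weight of at
most $e^{\beta n}G/(\Lambda-1)$. The moves of length at most $M$ therefore contribute at
most
\[
 \sum_{n=1}^M\Big\{-p(n)\frac{1-e^{-\beta n}}{\beta}\Big(1-\frac{e^{\beta n}}{\Lambda-1}\Big)
 +p(n)r(n)+p(-n)\frac{e^{\beta n}-1}{\beta}\Big\}.
\]
As $\beta\to0$ we have $r(n)\to n/\Lambda$, and the limit of this sum is at most
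$-m+\mu(M)+2m_1/(\Lambda-1)$.

\emph{Long jumps.} Moves (a) and (d) do not increase $V$. Move (c), and move (b) with
$x=z$, increase it by at most $n$. For (b) with $x\ne z$, put $j(y)=|O\cap(y,y+n]|$. For
$y\ge z$,
\[
 h(y)j(y)\log\Lambda=h(y)\Big(\beta n+\log\frac{h(y+n)}{h(y)}\Big)
 \le\beta n\,h(y)+h(y+n)-h(y).
\]
Summation gives $\sum_yh(y)j(y)\le\beta n\sum_yh(y)$. The sum of $\Delta V$ over all these
moves is thus at most
\[
 (\Lambda-1)\,\frac{\sum_yh(y)j(y)}{\beta\sum_yh(y)}\le\Lambda n .
\]
So the moves longer than $M$ contribute at most $(\Lambda+1)\mu(M)$, uniformly in $\beta$.

The lemma follows by choosing first $\Lambda$ large, then $M$ large, and then $\beta$
small.
\end{proof}

\section{Standing Front Problem}\label{s:front}

\subsection{The Results of Bramson, Liggett and Mountford}

Every stationary measure is a mixture of extremal ones. We use the following published
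results, which are also summarized in~\cite[Section 1]{BL}.

\begin{thm}\label{thm:known}\hfill
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{\cite[Theorem VIII.3.9]{L85}} Every translation invariant stationary measure
 is a Bernoulli mixture.
\item \textup{\cite[p.~391]{L85}} Under \textup{(FM)} with $m=0$, every stationary measure
 is a Bernoulli mixture.
\item \textup{\cite{BLM}} Under \textup{(FM)} with $m>0$, every extremal stationary
 measure is a Bernoulli measure or a profile measure.
\end{enumerate}
\end{thm}

\subsection{The Case of Long Jumps}

The next four statements are proved in the appendices.

\begin{prop}\label{p:moment}
Suppose \textup{(FM)} holds with $m>0$. If a stationary profile measure exists, then
\eqref{second} holds.
\end{prop}

\begin{prop}\label{p:block}
Suppose \textup{(FM)} and \eqref{second} hold, with $m>0$. Then every stationary profile
measure is a blocking measure.
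\end{prop}

\begin{prop}\label{p:one}
Suppose \textup{(RF)} holds with $d=\alpha=1$. Then every extremal stationary measure is
translation invariant.
\end{prop}

\begin{prop}\label{p:small}
Suppose \textup{(RF)} holds with $0<\alpha<1$. For every initial law, all weak limit
points of the law of $\eta_t$ as $t\to\infty$ are Bernoulli mixtures.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Theorem~\ref{thm:A} follows from Propositions~\ref{p:moment} and~\ref{p:block} together
with Theorem~\ref{thm:known}(iii).

In Theorem~\ref{thm:B}, the case $\alpha<1$ is Proposition~\ref{p:small}. The case
$\alpha=1$ follows from Proposition~\ref{p:one} and Theorem~\ref{thm:known}(i). For
$1<\alpha\le2$, (FM) holds and both tails have infinite second moment. After a reflection
$m\ge0$, and Theorem~\ref{thm:A} or Theorem~\ref{thm:known}(ii) applies.
\end{proof}

\appendix

\section{Proof -- Finite Mean}\label{a:fm}

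Throughout this appendix (FM) holds, $m>0$, and $\pi$ is a stationary profile measure. Let
$H=(-\infty,-R]\cap\Z$. A pair $(x,y)$ is \emph{crossing} if exactly one of its sites lies
in $H$. Put
\[
 J_R(\eta)=\sum_{(x,y)\text{ crossing}}p(y-x)\,\eta(x)\le m_1 .
\]
The \emph{mirror map} $\eta\mapsto1-\eta(-\,\cdot)$ preserves the dynamics and the class
of profile measures. Let $J_R^*$ be $J_R$ composed with this map. By~\eqref{profile} and
dominated convergence,
\begin{equation}\label{far}
 \pi(J_R+J_R^*)\to0\qquad\text{as }R\to\infty .
\end{equation}
We will apply Dynkin's formula, as an inequality, to nonnegative functions whose drift has
a bounded majorant. This is justified by stopping and Fatou's lemma.

Let $\eta_0$ have law $\pi$. On the event $\eta_0(-a)=0$, start a second class particle at
$-a$, and set
\[
 \phi(a,s)=\Prob\big(\eta_0(-a)=0,\ |Z_s|<2R\big).
\]

\begin{lem}\label{lem:return}
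Let $\gamma=m/(24m_1)$. If $R$ is large enough, then $\int_0^t\phi(a,s)\,ds\ge\gamma t$
whenever $R\le a\le\gamma t$.
\end{lem}
\begin{proof}
Take $V$ from Lemma~\ref{lem:V} with $\delta=m/8$, and define
\[
 Y(\eta,z)=\begin{cases}
  V(\eta\one_H,z)&\text{if }z\le-R,\\
  R&\text{if }|z|<R,\\
  V\big(\{-z\}\cup\{-x:R\le x<z,\ \eta(x)=0\}\big)&\text{if }z\ge R .
 \end{cases}
\]
By (V1), $R\le Y\le\max(R,|z|)$. In particular $\cL Y\le2m_1$ for $|z|<R$.

For $z\le-R$ we compare $\cL Y(\eta,z)$ with $\cL V(\eta\one_H,z)$, pair by pair. Pairs
that are not crossing give the same increments. A crossing pair $(x,y)$ that does not
contain $z$ has no effect unless $\eta(x)=1$. In that case the two increments differ by at
most $3\ell$, by (V2). For a crossing pair with sites $z$ and $z+n$, the increment of $Y$
is at most $n$, and that of $V$ is at least $-n$. Hence
\[
 \cL Y\le-\tfrac78m+3\ell J_R+2\mu(|z|-R).
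\]
For $z\ge R$ the mirror map gives the same bound with $J_R^*$. In all cases,
\[
 \cL Y\le-\tfrac78m+2\mu(R)+3\ell(J_R+J_R^*)+3m_1\one_{\{|z|<2R\}} .
\]
Choose $R$ so large that $2\mu(R)\le m/8$, $3\ell\,\pi(J_R+J_R^*)\le m/8$, and
$\rho\le1/2$ on $H$. Apply Dynkin's formula on the event $\eta_0(-a)=0$, whose probability
is at least $1/2$. Since $\eta_s$ has law $\pi$ and $Y(\eta_0,-a)\le a$, we get
\[
 0\le a-\tfrac38mt+\tfrac18mt+3m_1\int_0^t\phi(a,s)\,ds .
\]
The claim follows because $a\le\gamma t\le mt/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:moment}]
Fix $R$ as in Lemma~\ref{lem:return}, and let $F(\eta)=\eta((-2R,2R))$. For large $n$ put
$t=\gamma n/(16m_1)$. Take an integer $a\in[R,\gamma t]$ and put $b=n-a$. If $n$ is large
enough, then $b-2R\ge n/2$ and $1-\rho(b)\le\gamma/4$ for all these $a$.

Consider $X_s=P_sF\circ S_{b,-a}-P_sF$. It vanishes unless $\eta(b)=1$ and $\eta(-a)=0$.
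In that case $\eta+\delta_{-a}=S_{b,-a}\eta+\delta_b$, and therefore
\[
 X_s(\eta)=\Prob_{\eta,-a}(|Z_s|<2R)-\Prob_{S_{b,-a}\eta,\,b}(|Z_s|<2R).
\]
The subscripts indicate the initial configuration and $Z_0$. For $s\le t$, \eqref{speed}
bounds the last probability by $4m_1t/n=\gamma/4$. Thus $\pi(X_s)\ge\phi(a,s)-\gamma/2$.
Lemma~\ref{lem:return} and the Cauchy--Schwarz inequality give
\[
 \int_0^t\pi(X_s)\,ds\ge\frac{\gamma t}2,\qquad
 \int_0^t\pi(X_s^2)\,ds\ge\frac{\gamma^2t}4 .
\]
There are at least $\gamma t/2$ choices of $a$, and each pair $(b,-a)$ has rate $p(-n)$.
So the jumps by $-n$ contribute at least $\gamma^3t^2p(-n)/8=c\,n^2p(-n)$ to the finite
integral in Lemma~\ref{lem:var}. Summation over $n$ proves~\eqref{second}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:block}]
Let $\eta_t$ be stationary with law $\pi$. Define a process $\zeta_t$ on $H$ with
$\zeta_0=0$ as follows. When the clock of $(x,y)$ rings, extend $\zeta$ by $\eta$ outside
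$H$, apply $S_{xy}$, and restrict to $H$. Then $\zeta_t\le\eta_t$ on $H$. Particles enter
$H$ at rate at most $m_1$, so $\zeta_t$ has finitely many particles.

\emph{Step 1: $\zeta_t$ is empty most of the time.} Let $Y=V(\{x:\zeta(x)=1\})$ if
$\zeta\ne0$, and $Y=R$ otherwise. By (V1), $Y\ge R$. If $\zeta\ne0$, we regard its
leftmost particle $z$ as second class, and compare $\cL Y$ with $\cL V(\zeta-\delta_z,z)$.

For a pair inside $H$ of length $n$, the two increments differ only if particles lie to
the left of the second class particle after the move. These particles are then within
distance $n$ of it, so the difference is at most $r(n)$ by (V3). Such a move is a jump of
$z$ to the right, or a jump to the left onto or over $z$. Their total rate is at most
$p(n)+np(-n)$. By~\eqref{second} we can fix $\delta$ so small that
\[
 \delta+\sum_{n>0}\big(p(n)+np(-n)\big)r(n)\le m/2 .
\]

Next consider crossing pairs. Those that start in $H\setminus\{z\}$ cause a difference of
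at most $3\ell J_R$ in total. The pair $(z,z+n)$ does not increase $Y$, and it lowers $V$
by at most $n$. The entry of a particle at $y\in H$ raises $Y$ by at most $|y|-R$, also
when $\zeta=0$. Thus, for every $K\ge1$,
\begin{multline*}
 \cL Y\le-\frac m2\one_{\{\zeta\ne0\}}+3\ell J_R+\mu(K)+m_1\,\eta\big((-R-K,-R]\big)\\
 +\sum_{x\notin H,\ y\in H}p(y-x)\,\eta(x)\,(|y|-R).
\end{multline*}
The mean of the last sum is $\sum_{n>0}p(-n)\sum_{j=0}^{n-1}j\,\rho(n-j-R)$. It tends to
zero as $R\to\infty$, by~\eqref{second} and dominated convergence. We use~\eqref{far} and
Dynkin's formula, and let first $R$ and then $K$ tend to infinity. This shows that
\[
 \eps_R:=\limsup_{T\to\infty}\frac1T\int_0^T\Prob(\zeta_t\ne0)\,dt
 \longrightarrow0\qquad\text{as }R\to\infty .
\]
Let $Q$ be a limit point of the time averages of the law of $(\eta_t,\zeta_t)$. It is
stationary, and its first marginal is $\pi$. Since $\{\zeta\ne0\}$ is open,
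$Q(\zeta\ne0)\le\eps_R$.

\emph{Step 2: $\zeta=\eta$ on $H$, $Q$-almost surely.} Discrepancies between $\eta$ and
$\zeta$ are never created, and they disappear when they leave $H$. Their mean number in
$(-K,-R]$ is constant under $Q$. They enter this interval at a mean rate of at most
$\sum_{x\le-K<y}\bar p(y-x)\rho(x)$, which tends to zero as $K\to\infty$. Hence they leave
$H$ at rate zero. Fix $n>0$ with $p(-n)>0$. For $x\le-R<x+n$ we obtain
\begin{equation}\label{null}
 Q\big(\text{there is a discrepancy at }x,\ \eta(x+n)=1\big)=0 .
\end{equation}
By stationarity, the preimage of a $Q$-null cylinder set under a move of positive rate is
again null.

Suppose there is a discrepancy, and let $x$ be the rightmost one. By~\eqref{profile},
$\eta$ almost surely has infinitely many particles in $\{x+n,x+2n,\dots\}$. Move the first
of them to $x+n$ by jumps of $-n$. If $x+n\notin H$, we have reached the event
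in~\eqref{null}. Otherwise one more jump moves the discrepancy to $x+n$, and we repeat the
procedure. So a null event is reached after finitely many moves, which proves Step~2.

It follows that $\pi(\eta(H)>0)\le\eps_R\to0$. Thus there are almost surely finitely many
particles on the left. The mirror map gives the same for holes on the right.
\end{proof}

\section{Proof -- Order $\alpha=1$}\label{a:one}

\begin{proof}[Proof of Proposition~\ref{p:one}]
Let $R$ be large and $s=\lceil\log R\rceil^{12}$. Partition $\Z$ into intervals $B$ of
length $s^3$, and each $B$ into intervals $I$ of length $s$. A subscript $I$ or $B$
denotes the average over that interval. For a quantity $X$ that depends on a pair
$I\subset B$, let $\langle X\rangle=R^{-1}\sum_xw_R(x)\,\E X(x)$, where $X(x)$ is the
value for the pair containing $x$. On each $B$ the weight $w_R$ varies by a bounded factor.

\emph{Step 1: for every stationary measure,}
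\begin{equation}\label{twoblock}
 \langle|\eta_I-\eta_B|\rangle\le Cs^{-1/6}.
\end{equation}
Couple the stationary process $\eta_t$ with a process $\xi_t$ of law $\nu_\theta$. By
\eqref{ann}, the average of $\E A_R$ over the time interval $[0,1/a_R]$ is at most
$C\log R$. Within $B$ we have $\bar p(y-x)\ge cs^{-6}$. Hence the time average of
$\langle D_B^+D_B^-\rangle$ is at most $Cs^3R^{-1}\log R$.

Now $D_B^+D_B^-$ is at least the average of $(\eta_I-\xi_I)_+(\xi_{I'}-\eta_{I'})_+$ over
$I,I'\subset B$. Replacing $\xi_I$ and $\xi_{I'}$ by $\theta$ changes the mean by at most
$2s^{-1/2}$. We integrate in $\theta$, using
\begin{equation}\label{cube}
 \int_0^1(u-\theta)_+(\theta-u')_+\,d\theta=\tfrac16(u-u')_+^3,\qquad u,u'\in[0,1].
\end{equation}
Jensen's inequality then gives $\langle|\eta_I-\eta_B|^3\rangle\le Cs^{-1/2}$, which
implies~\eqref{twoblock}.

\emph{Step 2: comparison with the translate.} Let $\pi$ be stationary, let $\eta_0$ have
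law $\pi$, and now take $\xi_0=\eta_0(\cdot+1)$. Its law $\pi'$ is also stationary.
Particles enter or leave $B$ at rate at most $C\log s$. So for $t\le s^2$ we have
$\E|\eta_B-\xi_B|\le Cs^{-1}\log s$. Applying~\eqref{twoblock} to $\pi$ and $\pi'$, we get
$\langle|\eta_I-\xi_I|\rangle\le Cs^{-1/6}$ at these times.

On the other hand, $\E A_R\ge c\,(R/s)\langle D_I^+D_I^-\rangle$. By~\eqref{ann} there is a
time $t_1\le s^2$ at which $\langle D_I^+D_I^-\rangle\le C/s$. Since
$D_I^+\le|\eta_I-\xi_I|+(D_I^+D_I^-)^{1/2}$, it follows that
\[
 \E N_R(t_1)\le CRs^{-1/6}\le CR/\log^2R .
\]
Apply~\eqref{ann} again, starting at $t_1$. The average of $\E A_R$ over
$[t_1,t_1+1/a_R]$ is at most $C/\log R$. Let $Q$ be a limit point, as $R\to\infty$, of the
law of $(\eta_t,\xi_t)$ averaged over this interval. Then $Q$ is a stationary coupling of
$\pi$ and $\pi'$, and $Q(D^+(x)D^-(y))=0$ for all $x,y$. Thus $\eta\le\xi$ or
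$\eta\ge\xi$, $Q$-almost surely.

\emph{Step 3: exclusion of fronts.} Let $\pi$ be extremal, and suppose that $\pi\ne\pi'$.
The sets $\{\eta=\xi\}$, $\{\eta\le\xi\}$ and $\{\eta\ge\xi\}$ are absorbing. Conditioning
$Q$ on one of positive measure gives a stationary law, whose marginals are still $\pi$ and
$\pi'$ by extremality. Hence $Q(\eta=\xi)=0$, and there is a coupling with one fixed order
and at least one discrepancy. So $\rho$ is monotone and
$\sum_x|\rho(x+1)-\rho(x)|\ge1$. After a reflection, $\pi$ is a profile measure.

Particles then leave $[-K,0]$ at a mean rate of at most
\[
 C\sum_{x=-K}^0\rho(x)\Big(\frac1{1+|x|}+\frac1{1+x+K}\Big)=o(\log K).
\]
They enter it at a mean rate of at least
$\sum_{-K\le x\le0<y}p(x-y)(\rho(y)-\rho(x))_+\ge c\log K$. For large $K$ this contradicts
stationarity.
\end{proof}

\section{Proof -- Orders $0<\alpha<1$}\label{a:small}

Assume (RF) with $0<\alpha<1$. We first show that the density becomes constant on large
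scales, and then descend to single sites. Let $B_r$ be the ball of radius $r$ about the
origin.

A \emph{solution} is a measurable function $u:(-\infty,0]\times\R^d\to[0,1]$, weakly
continuous in $t$, with the following two properties. For all $f\in C_c^1(\R^d)$,
\begin{equation}\label{weak}
 \frac d{dt}\int uf\,dx=\iint k(y-x)\,u(x)(1-u(y))\,(f(y)-f(x))\,dx\,dy .
\end{equation}
For all $T>0$,
\begin{equation}\label{energy}
 \int_{-T}^0\int_{B_T}\int_{B_1}\frac{|u(t,x+v)-u(t,x)|^3}{|v|^{d+\alpha}}\,dv\,dx\,dt<\infty .
\end{equation}

\begin{lem}\label{lem:hydro}
Let $R\to\infty$ along a sequence. For each $R$, start the process from an arbitrary law
at a time $-t_R$, where $t_R/R^\alpha\to\infty$. Then the functions
$\eta_{R^\alpha t}(\lfloor Rx\rfloor)$ are tight for weak-$*$ convergence in $x$, locally
uniformly in $t\le0$. Every limit point is almost surely a solution.
\end{lem}
\begin{proof}
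On the time scale $R^\alpha$, the sum $R^{-d}\sum_xf(x/R)\eta(x)$ has the bounded drift
\[
 R^{\alpha-d}\sum_{x,y}p(y-x)\,\eta(x)(1-\eta(y))\,\big(f(y/R)-f(x/R)\big).
\]
Its martingale part has variance $O(R^{-d})$ per unit time. This gives tightness. Jumps
shorter than $\eps R$ contribute $O(\eps^{1-\alpha})$ to the drift, and jumps longer than
$R/\eps$ contribute $O(\eps^\alpha)$. In between, the rescaled kernel converges uniformly
to $k$. This part is a weak-$*$ continuous functional in the limit, so~\eqref{weak}
follows.

To prove~\eqref{energy}, start a process $\xi$ of law $\nu_\theta$ at time $-TR^\alpha$.
By~\eqref{ann}, the time integral of $\E A_R$ is at most $C_TR^d$. Partition space into
cubes $B$ of side $\eps R$. We have $D^\pm(B)\ge(\eta(B)-\xi(B))_\pm$, and
$\xi(B)/|B|\to\theta$ in mean. Bound the kernel and the weight from below on each pair of
distinct cubes. Letting $R\to\infty$ and then $\eps\to0$, Fatou's lemma gives
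\[
 \E\int_{-T}^0\iint_{B_{T+1}\times B_{T+1}}
 \frac{(u(t,x)-\theta)_+(\theta-u(t,y))_+}{|x-y|^{d+\alpha}}\,dx\,dy\,dt\le C_T' ,
\]
uniformly in $\theta$. It remains to integrate in $\theta$ and to use~\eqref{cube}.
\end{proof}

\begin{lem}\label{lem:liouville}
Every solution is constant.
\end{lem}
\begin{proof}
Let $a$ and $b$ be the essential infimum and supremum of $u$, and suppose that
$\omega=b-a>0$. We will find $t_0,\delta>0$, depending only on $\omega$ and $k$, such that
\begin{equation}\label{osc}
 \text{the essential oscillation of $u$ on $(-t_0/2,0)\times B_1$ is at most }
 \omega-\delta t_0/2 .
\end{equation}
The functions $u(K^\alpha t,Kx)$ are solutions with the same $a$ and $b$. Applying
\eqref{osc} to them and letting $K\to\infty$ gives a contradiction.

\emph{Step 1: the barrier.} Fix a smooth probability density $f_0$ supported in
$\{3<|x|<4\}$. By~\eqref{weak}, $\int uf_0$ is Lipschitz in $t$. So there is
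$t_0=t_0(\omega)\le1$ such that one of $\int(b-u)f_0$ and $\int(u-a)f_0$ is at least
$\omega/4$ throughout $[-t_0,0]$. Since $1-u$ is a solution for the reflected kernel, we
may assume that it is the first. Take a smooth $\chi$ with
$\one_{B_1}\le\chi\le\one_{B_2}$, and for $0<\delta\le\omega$ put
\[
 \psi(t,x)=b-\delta\,(t+t_0)\,\chi(x),\qquad -t_0\le t\le0 .
\]
Let $u_r=u*\kappa_r$, where $\kappa_r$ is a standard mollifier in $x$ supported in $B_r$.
Put $f=(u_r-\psi)_+$. This function is supported in $\overline{B_2}$ and vanishes at
$t=-t_0$.

On Lipschitz functions the operator in~\eqref{weak} is
\[
 \cN[u](x)=\int\big[(1-u(x))k(-v)+u(x)k(v)\big]\,(u(x+v)-u(x))\,dv .
\]
Split it as $\cN_\le+\cN_>$, according to $|v|\le1$ or $|v|>1$. Where $f>0$ we have
$u_r>b-\delta$, and the support of $f_0$ is at distance more than $1$. For small $r$ this
gives $\cN_>[u_r]\le C\delta-c\omega$ at these points.

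For the short jumps, put $\psi_s=\min(\psi+s,b)$ and $E_s=\{u_r>\psi_s\}$, so that
$f=\int_0^\infty\one_{E_s}\,ds$. If $x\notin E_s$ and $y\in E_s$, then
\[
 u_r(x)(1-u_r(y))\le\psi_s(x)(1-\psi_s(y)).
\]
The inequality is reversed if $x\in E_s$ and $y\notin E_s$. Comparing the flows into and
out of $E_s$, we obtain
\[
 \int_{E_s}\cN_\le[u_r]\,dx\le\int_{E_s}\cN_\le[\psi_s]\,dx\le C\delta\,|E_s| .
\]
Here one first cuts off $k$ near the origin. The cutoff can be removed because both
functions are Lipschitz and $\alpha<1$. Since also $|\partial_t\psi|\le\delta$, we can fix
$\delta=\delta(\omega)$ such that
\begin{equation}\label{sub}
 \int f\,\big(\cN[u_r]-\partial_t\psi\big)\,dx\le0 .
\end{equation}

\emph{Step 2: the commutator.} Let $\Gamma_r(x,y)$ be the covariance of $u(x-h)$ and
$u(y-h)$ when $h$ has density $\kappa_r$. With $\sigma_r(x)^2=\Gamma_r(x,x)$ we have
$|\Gamma_r(x,y)|\le\sigma_r(x)\sigma_r(y)$. Equation~\eqref{weak} gives
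\[
 \int f\,\big(\partial_tu_r-\cN[u_r]\big)\,dx
 =-\iint k(v)\,\Gamma_r(x,x+v)\,(f(x+v)-f(x))\,dx\,dv .
\]
We claim that the right-hand side tends to zero in $L^1(-t_0,0)$ as $r\to0$.

Let $\|\cdot\|$ be the norm of $L^3((-t_0,0)\times B_4)$. Let $W(v)$ be the norm of
$u(t,x+v)-u(t,x)$ in $L^3((-t_0,0)\times B_5)$. By Jensen's inequality and~\eqref{energy},
\[
 \|\sigma_r\|^3+r^3\|\nabla u_r\|^3\le Cr^{-d}\int_{B_r}W(h)^3\,dh=o(r^\alpha).
\]
The part $|v|>1$ is therefore $O(\|\sigma_r\|)=o(1)$. For $|v|\le1$ we have
\[
 \|f(\cdot+v)-f\|\le\min\big(|v|\,\|\nabla u_r\|,\ W(v)\big)+C|v| .
\]
We use the first bound for $|v|\le r$. For $r<|v|\le1$ we use the second, together with
H\"older's inequality and~\eqref{energy}. This yields
\[
 \int_{B_1}k(v)\,\|f(\cdot+v)-f\|\,dv=O(r^{-2\alpha/3}).
\]
By H\"older's inequality the part $|v|\le1$ is at most $\|\sigma_r\|^2=o(r^{2\alpha/3})$
times this integral. The claim follows.

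Together with~\eqref{sub}, the claim shows that $\sup_t\int f^2\,dx\to0$ as $r\to0$. Hence
$u\le\psi$, which gives~\eqref{osc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:small}]
Given times $t_j\to\infty$, choose $R=R(j)\to\infty$ with $t_j/R^\alpha\to\infty$. Shift
time so that $t_j$ becomes $0$. Let $\theta$ be the density of $\eta$ in $B_R$ at time
$-R^\alpha$. Write $B(x,r)$ for the lattice ball with center $x\in\Z^d$ and radius $r$. By
Lemmas~\ref{lem:hydro} and~\ref{lem:liouville}, for each fixed $\gamma>0$,
\begin{equation}\label{flat}
 \sup_{-R^\alpha\le t\le0}\ \sup_{|x|\le R}\
 \Big|\frac{\eta_t(B(x,\gamma R))}{|B(x,\gamma R)|}-\theta\Big|\to0
 \quad\text{in probability.}
\end{equation}
At time $-R^\alpha$ start the configurations $\xi^v(x)=\one_{\{U_x\le v\}}$, $v\in\R$. The
$U_x$ are uniform on $[0,1]$, and independent of each other and of everything else. Given
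$\theta$, each $\xi^{\theta+v}$ is a stationary Bernoulli process. We will prove, for each
site $x_0$ and each $\eps>0$, that
\begin{equation}\label{goal}
 \Prob\big(\eta_0(x_0)>\xi_0^{\theta+\eps}(x_0)\big)\to0 .
\end{equation}
Exchanging particles and holes gives the corresponding lower bound by $\xi^{\theta-\eps}$.
Since $\eps$ is arbitrary, $\eta_0$ and $\xi_0^\theta$ then agree on any finite set with
probability tending to one. The law of $\xi_0^\theta$ is a Bernoulli mixture, and these
mixtures form a weakly closed set. So~\eqref{goal} proves the proposition. In proving it
we may restrict to the event $\theta+\eps<1$.

\emph{Step 1: scales and levels.} Let $q>0$ be small. Put $q_0=1$, $q_1=q$, and
$q_{i+1}=q_i^{1+\alpha/(4d)}$ for $i\ge1$. Define
\begin{gather*}
 R_i=q_iR,\qquad \lambda_i=R_{i+1}/R_i,\qquad b_i=C_1q_i^{\alpha/2}R_i^d,\\
 \theta_i=\theta+\eps(1-2^{-i}),\qquad \eps_i=\theta_{i+1}-\theta_i,\qquad
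 r_i=c_0\,\eps_i^{1/\alpha}R_{i+1}.
\end{gather*}
Let $N^{(i)}$ be the quantity $N_{R_i}$ for the pair $(\eta,\xi^{\theta_i})$. Then
$N^{(i+1)}\le N^{(i)}$ and $N^{(0)}\le b_0$.

Call a time \emph{$i$-good} if, in every ball $B(x,r_i)$ with $|x|\le R_i$, at least a
fraction $\eps_i/4$ of the sites are negative discrepancies of
$(\eta,\xi^{\theta_{i+1}})$. At such a time, each positive discrepancy of this pair with
$|x|\le R_i$ is annihilated at rate at least $c\,\eps_ir_i^{-\alpha}$. We fix $c_0\le1$ so
small that this rate is at least $(C_0+1)R_{i+1}^{-\alpha}$.

Let $K$ be the first index with $b_K<1/2$. For $i<K$ we have
$q_i\ge cR^{-d/(d+\alpha/2)}$. Hence, for fixed $q$ and large $R$,
\[
 K=O(\log\log R),\qquad R_K\ge cR^{\alpha/(4d+2\alpha)},\qquad
 \eps_i^2r_i^d\ge R^{c}\quad(i<K).
\]

\emph{Step 2: good times.} Consider the event that, for all $i<K$, $|x|\le R$ and
$-R^\alpha\le t\le0$, the densities of $\xi_t^{\theta_i}$ and $\xi_t^{\theta_{i+1}}$ in
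$B(x,r_i)$ are within $\eps_i/4$ of $\theta_i$ and $\theta_{i+1}$. Its probability tends
to one. Indeed, by Hoeffding's inequality each condition fails at a fixed time with
probability at most $2\exp(-cR^c)$. By stationarity, the rate of entering the failure set
equals the rate of leaving it. That rate is at most $2|B(x,r_i)|$ times the same
probability. A union bound now applies. We work on this event.

By~\eqref{flat}, with probability tending to one all times in $[-R^\alpha,0]$ are
$0$-good. For $1\le i<K$ and $|x|\le R_i$, the number of negative discrepancies in
$B=B(x,r_i)$ is at least
\[
 \xi^{\theta_{i+1}}(B)-\eta(B)\ge\xi^{\theta_{i+1}}(B)-\xi^{\theta_i}(B)-CN^{(i)}
 \ge\tfrac12\eps_i|B|-CN^{(i)} .
\]
Moreover $b_i/(\eps_ir_i^d)=Cq_i^{\alpha/4}\eps_i^{-1-d/\alpha}$. This tends to zero as
$q\to0$, uniformly in $i\ge1$. So for small $q$, every time with $N^{(i)}\le b_i$ is
$i$-good.

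\emph{Step 3: the iteration.} For $|x|>R_i$ we have
$w_{R_{i+1}}(x)\le C\lambda_i^{d+\alpha}w_{R_i}(x)$. At an $i$-good time with
$N^{(i)}\le b_i$, Lemma~\ref{lem:w} therefore gives
\begin{equation}\label{decay}
 \cL N^{(i+1)}\le R_{i+1}^{-\alpha}\big(C\lambda_i^{d+\alpha}b_i-N^{(i+1)}\big).
\end{equation}
Let $\tau_i$ be the first time $t\ge-R_i^\alpha$ that is not $i$-good or has
$N^{(i)}>b_i$. Integrating~\eqref{decay} up to the time $t=-R_{i+1}^\alpha$ yields
\[
 \E\big[N^{(i+1)}(t);\ \tau_i>t\big]
 \le\big(C\lambda_i^{d+\alpha}+e^{1-\lambda_i^{-\alpha}}\big)b_i
 \le C\lambda_i^{d+\alpha}b_i=C\lambda_i^{\alpha/2}b_{i+1}.
\]
By~\eqref{decay}, the drift accumulated on $[-R_{i+1}^\alpha,0]$ before $\tau_i$ obeys the
same bound. The maximal inequality for nonnegative supermartingales gives
\[
 \Prob\Big(\tau_i>0,\ \sup_{-R_{i+1}^\alpha\le t\le0}N^{(i+1)}(t)>b_{i+1}\Big)
 \le C\lambda_i^{\alpha/2}.
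\]
By Step~2 and induction on $i$, we conclude that $N^{(K)}(0)\le b_K<1/2$, except on an
event of probability at most $C\sum_{i\ge0}\lambda_i^{\alpha/2}+o(1)$.

Since $R_K\to\infty$, we have $w_{R_K}(x_0)\ge1/2$ for large $R$. Thus $N^{(K)}(0)<1/2$
implies
\[
 \eta_0(x_0)\le\xi_0^{\theta_K}(x_0)\le\xi_0^{\theta+\eps}(x_0).
\]
Finally, $\sum_i\lambda_i^{\alpha/2}\to0$ as $q\to0$, and $C$ does not depend on $q$. This
proves~\eqref{goal}.
\end{proof}

\end{document}
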